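\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\bs}{\bar{s}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\title{The arrival time of a population with variable motility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a nonlocal reaction-diffusion model for a population with a bounded motility trait, in the long-time and long-range scaling with parameter $\ep$. For arbitrary bounded initial data, in any dimension, and allowing the motility to vanish, we give an explicit formula for the time at which the population reaches a given point. The error is $O(\ep)$, which is the duration of the transition itself. Before this time the density is exponentially small, and afterwards it is exponentially close to the uniform equilibrium. We also identify the distribution of traits on both sides of the transition.
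\end{abstract}

\maketitle

\section{Setting and main results}
This paper concerns the problem
\begin{equation}
\tag{$E_\ep$}\label{nep}
\begin{cases}
\ep\partial_t n^\ep=\ep^2\theta\Delta_x n^\ep+\alpha\partial^2_{\theta\theta}n^\ep+rn^\ep(1-\rho^\ep)\quad\text{in }\rr^d\times\Theta\times(0,\infty),\\
\rho^\ep(x,t)=\int_\Theta n^\ep(x,\theta,t)\,d\theta,\\
\partial_\theta n^\ep(x,\theta_m,t)=\partial_\theta n^\ep(x,\theta_M,t)=0,\\
n^\ep(x,\theta,0)=n_0(x,\theta),
\end{cases}
\end{equation}
where $\Theta=(\theta_m,\theta_M)$ is bounded and $\alpha,r>0$. When $\ep=1$ we drop the superscript and call the problem $(E)$. This is the cane toads equation of \cite{BCMV,B7}. Individuals diffuse at a rate equal to their trait $\theta$, the trait mutates, and all individuals at one location compete. The competition is nonlocal in $\theta$, so there is no comparison principle.

Turanova \cite{T} studied the limit $\ep\to0$ for $d=1$, $\theta_m>0$ and $n_0\in C^{2,\eta}$. Let $J$ be the set initially occupied by some trait, and $J'\subset J$ the set initially occupied by every trait. Her main result \cite[Theorem 1.2]{T} says that $n^\ep\to0$ outside a region that grows from $J$, and that the upper relaxed limit of $\rho^\ep$ is at least $1$ inside a region that grows from $J'$. For intervals, both regions grow at the speed $c^*$ of the travelling wave of \cite{BC}. The theorem gives no information between the two regions, no limit behind the front, and no rate. We supply all three.

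\subsubsection*{Main results}
We assume only that $0\le\theta_m<\theta_M<\infty$ and that $n_0\geq0$ is bounded and nontrivial; see (A1) and (A2) in Subsection \ref{sec:ingr}. We begin with a supremum bound that extends \cite[Theorem 1.1]{T} and does not depend on the initial data.

\begin{thm}\label{thm:sup}
Assume (A1) and (A2). There is a constant $C$, depending only on $d,\Theta,\alpha,r$, such that $n^\ep\le C$ for $t\geq2\ep$. For $t\le2\ep$ we have $n^\ep\le e^{2r}\|n_0\|_\infty$.
\end{thm}

Let $H$ be the Hamiltonian given by the spectral problem (\ref{spectral}), let $Q_\lambda$ be the corresponding eigenfunctions, and let $L$ be the Legendre transform of $H$. Put $\rho_0=\int_\Theta n_0\,d\theta$ and
\[
m^\ep_y=\ep^{-d}\int_{y+[0,\ep)^d}\rho_0\,dx\quad(y\in\ep\zz^d),\qquad
\mu(m)=m\Big(1+\log_+\frac1m\Big),\quad\mu(0)=0.
\]
We define
\begin{equation}\label{defV}
V^\ep(x,t)=\Big(\frac\ep t\Big)^{1+d/2}\sum_{y\in\ep\zz^d}\mu(m^\ep_y)\exp\Big(-\frac t\ep L\Big(\frac{y-x}t\Big)\Big),\qquad
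T^\ep(x)=\inf\{t\geq\ep:V^\ep(x,t)\geq1\}.
\end{equation}
Our main result is that $T^\ep(x)$ is the time at which the population arrives at $x$.

\begin{thm}\label{thm:main}
Assume (A1) and (A2). There are $C,\gamma>0$, depending only on $d,\Theta,\alpha,r$ and an upper bound for $\|n_0\|_\infty$, such that for all $\ep>0$, $x\in\rr^d$, $\theta\in\Theta$ and $t\geq\ep$,
\[
\Big|n^\ep(x,\theta,t)-\frac1{|\Theta|}\mathbf 1_{\{t\geq T^\ep(x)\}}\Big|\le C\exp\Big(-\gamma\,\frac{|t-T^\ep(x)|}\ep\Big).
\]
\end{thm}

The constants do not involve the shape of $n_0$. Hence $n_0$ may depend on $\ep$, and the theorem describes the long-time behavior of $(E)$ as well. The scale $\ep$ is optimal, since $|\partial_t\rho^\ep|\le C/\ep$ for $t\geq\ep$ by Theorem \ref{thm:sup} and Lemma \ref{lem:reg}.

In the next two statements $n_0$ is fixed, $J$ is the support of the measure $\rho_0\,dx$, and $D(x)=\dist(x,J)$.

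\begin{thm}\label{thm:limit}
Assume (A1) and (A2), and let $\ep\to0$.
\begin{enumerate}[\rm(I)]
\item We have $T^\ep\to D/c^*$ locally uniformly. Locally uniformly in $(x,t)$ with $t>0$, and uniformly in $\theta$,
\[
n^\ep\to\frac1{|\Theta|}\ \text{ in }\{D(x)<c^*t\},\qquad
\ep\log n^\ep\to-tL\Big(\frac{D(x)}t\Big)<0\ \text{ in }\{D(x)>c^*t\}.
\]
\item Suppose that $(x_\ep,t_\ep)\to(x,t)$ with $t>0$, and that $(T^\ep(x_\ep)-t_\ep)/\ep\to+\infty$. Then
\[
\frac{n^\ep(x_\ep,\cdot,t_\ep)}{\rho^\ep(x_\ep,t_\ep)}\to Q_\lambda\ \text{ uniformly on }\Theta,\qquad\text{where }\lambda=L'\Big(\frac{D(x)}t\Big).
\]
\end{enumerate}
\end{thm}

We can also compute the correction to $D/c^*$. Write $\lambda^*=L'(c^*)$.

\begin{cor}\label{cor}
Assume (A1) and (A2). Fix $x$ with $D=D(x)>0$, and let $I^\ep=\sum_y\mu(m^\ep_y)e^{-\lambda^*(|y-x|-D)/\ep}$. If $I^\ep\geq\ep^p$ for some $p$ and all small $\ep$, then
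\begin{equation}\label{delay}
c^*T^\ep(x)=D+\frac\ep{\lambda^*}\Big(\frac{d+2}2\log\frac1\ep-\log I^\ep\Big)+O(\ep).
\end{equation}
In particular:
\begin{itemize}
\item If $J$ is a convex body with $C^2$ boundary and $\rho_0\asymp\dist(\cdot,\partial J)^\beta$ on $J$ for some $\beta\geq0$, then
\[
c^*T^\ep(x)=D+\frac\ep{\lambda^*}\Big[\Big(\frac32+\beta\Big)\log\frac1\ep-\log\Big(1+\beta\log\frac1\ep\Big)\Big]+O(\ep).
\]
\item If $\rho_0\asymp\mathbf 1_{\rr^d\setminus B(x,D)}$, then $c^*T^\ep(x)=D+\frac{4-d}{2\lambda^*}\,\ep\log\frac1\ep+O(\ep)$.
\end{itemize}
\end{cor}

\subsubsection*{Biological interpretation}
The arrival time depends on the founders only through their total density $\rho_0$. Their traits change it by at most $O(\ep)$, so the set $J'$ plays no role. Just ahead of the front, the traits are distributed according to $Q_{\lambda^*}$, which favors the more motile individuals. Just behind it, they are uniformly distributed. This spatial sorting is lost within a time of order $\ep$.

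\subsubsection*{Literature review}
The scaling in (\ref{nep}), the Hamiltonian $H$ and the role of $Q_\lambda$ at the edge of the front were derived formally in \cite{B7}. Bouin and Calvez \cite{BC} constructed a travelling wave of speed $c^*$.

The closest result after \cite{T} is that of Bouin, Henderson and Ryzhik \cite{BHR}. For $(E)$ with $d=1$, $\theta_m>0$ and a fixed front-like datum that vanishes on a half-line, they place the front at $c^*t-\frac3{2\lambda^*}\log t+O(1)$, with a positive lower bound behind it. Their constants depend on the datum, whereas (\ref{nep}) corresponds to the varying data $n_0(\ep x,\theta)$. Corollary \ref{cor} shows that the delay is then different in general. Girardin and Griette \cite{GG} proved that travelling waves tend to the constant state in their wake. For the Cauchy problem with unequal diffusivities they left convergence to that state open, in a class of equations that contains $(E)$.

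For the scalar Fisher-KPP equation, the limit $\ep\to0$ was studied by Evans and Souganidis \cite{ES}. Alfaro and Ducrot \cite{AD} confined the transition to a layer of width $O(\ep|\log\ep|)$ for a class of regular data. Bramson \cite{Br} located the front for general front-like data on the line. In higher dimensions, see \cite{Ga,RRR} for localized data and \cite{HR} for logarithmic bounds with general supports. The double logarithm in Corollary \ref{cor} matches the shift for small data in \cite{MRR}, and the coefficient $(4-d)/2$ matches Mallein's result \cite{Ma} on branching Brownian motion.

\subsubsection*{Contribution of our work}
\begin{itemize}
\item Theorem \ref{thm:limit} closes the gap between the two regions in \cite{T} and identifies the limit of $n^\ep$ itself. This answers the question in \cite{T} about the lower limit of $\rho^\ep$.
\item Theorem \ref{thm:main} reaches the precision of \cite{BHR} in every dimension, uniformly over all bounded data. It includes the degenerate case $\theta_m=0$.
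\item Part (II) of Theorem \ref{thm:limit} proves the trait distribution predicted in \cite{B7}, up to the transition layer.
\end{itemize}
We do not identify the profile of $n^\ep$ inside the layer, nor the term $O(\ep)$ in (\ref{delay}).

\subsubsection*{Elements of the proofs of the main results}
The function $n^\ep(\ep x,\theta,\ep t)$ solves $(E)$ with datum $n_0(\ep x,\theta)$, and $V^\ep$ and $T^\ep$ scale in the same way. It therefore suffices to prove Theorems \ref{thm:sup} and \ref{thm:main} for $\ep=1$. The latter rests on two propositions.

\begin{prop}\label{prop:behind}
Let $K\geq1$ and $t_1\geq0$, and suppose that $\int_{B(x_0,K)}\rho(x,t_1)\,dx\geq1/K$. Then
\[
\big|n(x_0,\theta,t)-|\Theta|^{-1}\big|\le Ce^{-c(t-t_1)}\quad\text{for all }\theta\in\Theta,\ t\geq t_1.
\]
\end{prop}

\begin{prop}\label{prop:ahead}
Let $k\geq r$. There is $t_0\geq3$ such that for $t\geq t_0$ and all $x,\theta$, with $V=V(x,t)$,
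\[
n(x,\theta,t)\le C\mu(V)+Ce^{-2kt},\qquad\text{and}\qquad n(x,\theta,t)\geq cV\ \text{ if }e^{-kt}\le V\le1.
\]
\end{prop}

The first uses the multiplier $1-1/(|\Theta|n)$, an idea from \cite{BNPR,GG}. Here mutation absorbs the error caused by localizing in space. The second follows Bramson's strategy \cite{Br} of combining the Feynman-Kac formula with estimates for bridges that avoid a curved barrier. For general data the barrier has no usable geometry. We show that it is nevertheless almost straight when seen from a typical ancestral line.

\subsubsection*{Structure of our paper}
Theorem \ref{thm:sup} is proved in Section \ref{sec:sup}, and the two propositions in Sections \ref{sec:behind} and \ref{sec:ahead}. Section \ref{sec:main} contains the proofs of the remaining results. The appendix contains the estimates for bridges.

\subsection{Ingredients}\label{sec:ingr}
\subsubsection{Assumptions}
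\begin{enumerate}[({A}1)]
\item $d\geq1$, $\alpha,r>0$ and $0\le\theta_m<\theta_M<\infty$.
\item $n_0\in L^\infty(\rr^d\times\Theta)$ is non-negative and is not zero almost everywhere.
\end{enumerate}
By the solution of $(E)$ we mean the unique mild solution that is bounded on bounded time intervals. It is obtained by Picard iteration and satisfies $0\le n\le e^{rt}\|n_0\|_\infty$.

\subsubsection{Notation}
The positive constants $c,C,t_0$ depend on $d,\Theta,\alpha,r$, on a bound for $\|n_0\|_\infty$, and on any parameter $K$ or $k$ in the statement at hand. We write $f\asymp g$ for $cg\le f\le Cg$. Balls are closed. We put $z=(x,\theta)$, $z'=(x',\theta')$ and $\mu_y=\mu(m_y)$. The function $\mu$ is increasing and $\mu(m)/m$ is non-increasing. Radial functions are also regarded as functions of the radius.

\subsubsection{The spectral problem}
For $\lambda\in\rr^d$, let $(H(\lambda),Q_\lambda)$ be the principal eigenpair of
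\begin{equation}\label{spectral}
\alpha Q_\lambda''+(\theta|\lambda|^2+r)Q_\lambda=H(\lambda)Q_\lambda,\qquad Q_\lambda'(\theta_m)=Q_\lambda'(\theta_M)=0,\qquad Q_\lambda>0,\quad\int_\Theta Q_\lambda=1.
\end{equation}
Then $H(\lambda)=r+\kappa(|\lambda|^2)$ with $\kappa$ smooth, $\kappa(0)=0$ and $\kappa'=\int\theta Q_\lambda^2/\int Q_\lambda^2$. The Rayleigh formula shows that $\kappa$ is convex. Thus $\bar\theta\le\kappa'\le\theta_M$, where $\bar\theta=(\theta_m+\theta_M)/2$, and $\nabla^2H\geq2\bar\theta I$. It follows that $L(v)=\sup_\lambda(\lambda\cdot v-H(\lambda))$ is smooth, radial and strictly convex, with
\begin{equation}\label{L}
\nabla^2L\le CI,\qquad\frac{|v|^2}{4\theta_M}-r\le L(v)\le\frac{|v|^2}{4\bar\theta}-r.
\end{equation}
The speed $c^*=\min_{\lambda\neq0}H(\lambda)/|\lambda|$ is the positive zero of $L$. Finally, $\partial_t[tL(w/t)]=-H(\nabla L(w/t))\le-r$, so
\begin{equation}\label{mono}
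V(x,t')\geq(t/t')^{1+d/2}e^{r(t'-t)}V(x,t)\geq ce^{r(t'-t)/2}V(x,t)\quad\text{for }1\le t\le t'.
\end{equation}

\subsubsection{The ancestral process}
Let $\vartheta$ be the reflected diffusion on $\bar\Theta$ with generator $\alpha\partial^2_{\theta\theta}$, and let $W$ be an independent standard Brownian motion in $\rr^d$. Set
\[
A_s=2\int_0^s\vartheta_u\,du,\qquad X_s=x+W(A_s),\qquad Z=(X,\vartheta).
\]
We denote by $\PP_z$ the law of $Z$ started at $z$, and by $G_t(z,z')$ its transition density multiplied by $e^{rt}$. This kernel is symmetric. For every stopping time $\sigma\le t$, the Feynman-Kac formula gives
\begin{equation}\label{FK}
n(z,t)=\EE_z\Big[\exp\Big(r\int_0^\sigma(1-\rho(X_s,t-s))\,ds\Big)\,n(Z_\sigma,t-\sigma)\Big].
\end{equation}

Let $\PP^\lambda_z$ be the law whose density with respect to $\PP_z$, up to time $s$, is
\[
e^{\lambda\cdot(X_s-x)+(r-H(\lambda))s}\,Q_\lambda(\vartheta_s)/Q_\lambda(\theta).
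\]
Under $\PP^\lambda_z$, the trait has generator $\mathcal T=\alpha Q_\lambda^{-2}\partial_\theta(Q_\lambda^2\partial_\theta)$, and $X_s=x+\lambda A_s+W(A_s)$ with $W$ an independent Brownian motion. Let $\chi$ be a Neumann solution of $\mathcal T\chi=2\kappa'(|\lambda|^2)-2\theta$. Then
\[
Y_s=A_s-2\kappa'(|\lambda|^2)s+\chi(\vartheta_s)-\chi(\theta)\qquad\text{and}\qquad M_s=W(A_s)+\lambda Y_s
\]
are continuous martingales, and $d\langle Y\rangle_s\le C\,ds$. Uniformly for bounded $\lambda$ and unit vectors $e$,
\begin{equation}\label{mart}
X_s-x-s\nabla H(\lambda)=M_s+O(1),\qquad2\vartheta_s\le\frac d{ds}\langle e\cdot M\rangle_s\le C,\qquad\PP^\lambda_z\Big(\sup_{u\le s}|M_u|\geq h\Big)\le Ce^{-ch^2/s}.
\end{equation}

\section{Supremum bound}\label{sec:sup}
No constant in this section depends on $n_0$.

\subsection{Estimates for the kernel}
The next lemma takes the place of uniform ellipticity.

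\begin{lem}\label{lem:clock}
Let $|\lambda|\le K$ and $p>0$. Under $\PP_z^\lambda$ we have $\EE A_s^{-p}\le C_ps^{-p}$ and $\PP(A_s\le cs)\le Ce^{-cs}$ for $s\geq1/2$, and $\EE A_s^{-1/2}\le Cs^{-3/4}$ for $s\le1$.
\end{lem}
\begin{proof}
Let $\tau\le1$. The drift of $\vartheta$ is bounded. By Brownian scaling, from any starting point, $\vartheta\geq c\sqrt\tau$ throughout $[\tau/2,\tau]$ with probability at least $c$. Given $u>0$, take $\tau=\min(1,u^{-2/3})$ to obtain $\EE e^{-uA_\tau}\le1-c\min(1,u)$. The Markov property then yields
\[
\EE e^{-uA_s}\le C\exp\big(-cs\min(u,u^{2/3})\big).
\]
The claims follow from Markov's inequality and the identity $\Gamma(p)A^{-p}=\int_0^\infty u^{p-1}e^{-uA}\,du$.
\end{proof}

We put $g_t(w)=t^{-d/2}e^{-tL(w/t)}$, so that $V(x,t)=t^{-1}\sum_y\mu_yg_t(y-x)$.

\begin{lem}\label{lem:kernel}
Let $t\geq1$ and $w=x'-x$.
\begin{enumerate}[\rm(a)]
\item $G_t(z,z')\le Ct^{-d/2}e^{rt-|w|^2/(4\theta_Mt)}$, and $G_1(z,z')\geq ce^{-C|w|^2}$.
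\item If $|\lambda|\le K$, then $G_t(z,z')\le Ct^{-d/2}e^{tH(\lambda)-\lambda\cdot w}$.
\item If $|w|\le Kt$, then $G_t(z,z')\asymp g_t(w)$. Moreover, with $\lambda=\nabla L(w/t)$, the quotient $G_t(z,z')/Q_\lambda(\theta)$ changes by a factor $1+O(t^{-1/2})$ as $\theta$ varies.
\end{enumerate}
\end{lem}
\begin{proof}
The transition density under $\PP^\lambda$ is $p^\lambda_t=G_te^{\lambda\cdot w-tH(\lambda)}Q_\lambda(\theta')/Q_\lambda(\theta)$. Conditioning on $\vartheta$ gives
\[
p_t^\lambda(z,z')\,d\theta'=\EE^\lambda_z[\varphi(A_t);\vartheta_t\in d\theta'],\qquad\varphi(A)=(2\pi A)^{-d/2}e^{-|w-\lambda A|^2/(2A)}.
\]
Let $t'=t-1/2$. Given the past at time $t'$, the density of $\vartheta_t$ lies between two positive constants, and $0\le A_t-A_{t'}\le\theta_M$. Together with Lemma \ref{lem:clock} and $A_t\le2\theta_Mt$, this gives (b) and, for $\lambda=0$, (a).

In (c) we have $w=2t\kappa'(|\lambda|^2)\lambda$ and $tH(\lambda)-\lambda\cdot w=-tL(w/t)$. Apply Lemma \ref{lem:clock}, and Chebyshev's inequality to $Y_{t'}$. With probability at least $1/2$, we get $A_{t'}\geq ct$ and $|w-\lambda A_{t'}|\le C\sqrt t$. Hence $p^\lambda_t\asymp t^{-d/2}$, which is the first claim.

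For the second claim, write $p_t^\lambda=\EE F(A_{t'},\vartheta_{t'})$ by the Markov property. The formula for $\varphi$ gives $F\le CA^{-d/2}$, and $|\partial_AF|\le Ct^{-(d+1)/2}$ for $A\geq ct$. Run two copies of $\vartheta$ from different traits, independently until they meet and together afterwards. The meeting time $\tau$ has an exponential tail, and the two clocks $A$ differ by at most $2\theta_M\tau$. The event that $\tau>t'$, or that one of the clocks $A_{t'}$ is below $ct$, contributes $O(e^{-ct})$ by Lemma \ref{lem:clock} and the Cauchy-Schwarz inequality. So the two values of $p^\lambda_t$ differ by at most $Ct^{-(d+1)/2}$.
\end{proof}

\begin{lem}\label{lem:reg}
The solution $n$ is classical for $t>0$. If $n\le K$ on the time interval $[t-1,t]$, then $\nabla_xn$, $\partial_\theta n$ and $\partial_t\rho$ are bounded by $C$ at time $t$.
\end{lem}
\begin{proof}
Conditioning on $\vartheta$ and using Lemma \ref{lem:clock}, we find $|\nabla_x\EE_zf(Z_s)|\le Cs^{-3/4}\|f\|_\infty$ for $s\le1$. This singularity is integrable, and the semigroup commutes with $\nabla_x$. Repeated use of Duhamel's formula therefore bounds the $x$-derivatives of $n$ of every order. For each $x$, the function $n$ then solves a one-dimensional heat equation in $(\theta,t)$ with the bounded source $\theta\Delta_xn+rn(1-\rho)$, and so do its $x$-derivatives with their own bounded sources. The standard estimates for that equation finish the proof.
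\end{proof}

\subsection{Proof of the supremum bound}
\begin{proof}[Proof of Theorem \ref{thm:sup}]
Fix $x_0$ and let $\omega$ be the probability density proportional to $\exp(-\sqrt{1+|x-x_0|^2})$. Put $F(t)=\int\omega\rho\,dx$. Since $|\Delta\omega|\le C\omega$, the equation and Jensen's inequality give $F'\le CF-rF^2$. Hence $F(t)\le C$ for $t\geq1$, whatever the value of $F(0)$. By (\ref{FK}) and Lemma \ref{lem:kernel}(a), $n(x_0,\theta,t+1)\le CF(t)$. For $t\le2$ we use $n\le e^{rt}\|n_0\|_\infty$.
\end{proof}

\section{Estimates on $n$ behind the front}\label{sec:behind}
\begin{proof}[Proof of Proposition \ref{prop:behind}]
Let $\nu=|\Theta|n$ and $w=\log\nu$, so that $\rho$ is the mean of $\nu$ over $\Theta$. By Theorem \ref{thm:sup}, $\nu\le C$. For a small $\delta>0$, let $\mathfrak m$ be the probability measure on $\rr^d\times\Theta$ with density proportional to $\omega=\exp(-\delta\sum_i|x_i-x_{0,i}|)$. Define
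\[
\mathcal H(t)=\int(\nu-1-w)\,d\mathfrak m,\qquad\mathcal D(t)=\int\big(\theta|\nabla_xw|^2+(\partial_\theta w)^2+(\nu-1)^2\big)\,d\mathfrak m.
\]
The hypothesis, (\ref{FK}) and Lemma \ref{lem:kernel}(a) give $w(x,\theta,t_1+1)\geq-C(1+|x-x_0|^2)$. By (\ref{FK}) and Jensen's inequality, a bound of this form persists on bounded time intervals.

\textbf{First step: dissipation.} Multiply the equation for $\nu$ by $1-1/\nu$ and integrate. This gives
\[
\mathcal H'=-\int\Big(\theta|\nabla_xw|^2+\alpha(\partial_\theta w)^2+r(\rho-1)^2+\theta(\nu-1)\nabla_xw\cdot\frac{\nabla\omega}\omega\Big)\,d\mathfrak m.
\]
The last term of the integrand is at most $\frac12\theta|\nabla_xw|^2+C\delta^2(\nu-1)^2$ in absolute value. Since $\partial_\theta\nu=\nu\partial_\theta w$, the Poincar\'e inequality on $\Theta$ yields
\[
\int_\Theta(\nu-1)^2\,d\theta\le|\Theta|(\rho-1)^2+C\int_\Theta(\partial_\theta w)^2\,d\theta.
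\]
We fix $\delta$ small enough and obtain
\begin{equation}\label{diss}
\mathcal H(t')+c\int_t^{t'}\mathcal D\le\mathcal H(t)\quad\text{for }t_1+1\le t\le t'.
\end{equation}
To justify the integration by parts, replace $\omega$ by $\omega\zeta^2$ for a cutoff $\zeta(x)$. The new term is at most $\frac14\theta\zeta^2|\nabla_xw|^2+C|\nabla\zeta|^2$, so we may let $\zeta\uparrow1$ in the time-integrated inequality. In particular, $\mathcal H(t)\le\mathcal H_0$ for $t\geq t_1+1$, with a constant $\mathcal H_0$.

\textbf{Second step: coercivity.} We claim that
\[
\Var_{\mathfrak m}f\le C\int\big(\theta|\nabla_xf|^2+(\partial_\theta f)^2\big)\,d\mathfrak m.
\]
Let $\bar f(x)$ be the mean of $f$ over $(\bar\theta,\theta_M)$. The Poincar\'e inequality on $\Theta$ bounds $\int(f-\bar f)^2\,d\mathfrak m$ by the right-hand side. The Poincar\'e inequality for a product of two-sided exponential measures does the same for $\Var\bar f$. This proves the claim.

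Put $j=2\mathcal H_0+1$. Then $\mathfrak m(w\le-j)\le1/2$, so $f=(-w-j)_+$ vanishes on a set of measure at least $1/2$. Consequently $\int f^2\,d\mathfrak m\le2\Var_{\mathfrak m}f\le C\mathcal D$. Considering separately the cases $w\geq-j$ and $w<-j$, we see that $\nu-1-w\le C(\nu-1)^2+f^2$. Hence $\mathcal H\le C\mathcal D$.

\textbf{Third step.} By (\ref{diss}), $\mathcal H$ is non-increasing and $(1+c)\mathcal H(t+1)\le\mathcal H(t)$. Therefore
\[
\int(\nu-1)^2\,d\mathfrak m\le C\mathcal H(t)\le Ce^{-c(t-t_1)}\quad\text{for }t\geq t_1+1.
\]
By Lemma \ref{lem:reg}, $\nu$ is uniformly Lipschitz in $(x,\theta)$, so the pointwise bound at $x_0$ follows with a smaller $c$. For $t\le t_1+1$ we use Theorem \ref{thm:sup}.
\end{proof}

\section{Estimates on $n$ ahead of the front}\label{sec:ahead}
We fix $k\geq r$. By (\ref{L}) and Lemma \ref{lem:kernel}(a), we may choose $K_1\geq4+2\sqrt d$ such that
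\begin{equation}\label{tail}
\sum_{|y-x|>K_1t/2}g_t(y-x)+\int_{|x'-x|>K_1t/2}G_t(z,z')\,dz'\le Ce^{-3kt}\quad\text{for all $z$ and }t\geq1.
\end{equation}

\subsection{Bridges below a barrier}
Let $\PP^t_{z,z'}$ be the law of $Z$ started at $z$ and conditioned on $Z_t=z'$. For $0\le s\le t$ and $a,b\geq1$, we write
\begin{equation}\label{notation}
\bs=1+\min(s,t-s),\qquad\ell_s=b+\frac st(a-b),\qquad\xi_s=X_s-x-\frac st(x'-x),\qquad\Psi_s=\bs^{1/4}+\frac{|\xi_s|^2}{\bs}.
\end{equation}

\begin{lem}\label{lem:ballot}
Let $K\geq1$, $t\geq3$, $|x'-x|\le Kt$, and let $\eta\in\rr^d$ satisfy $|\eta|\le K$.
\begin{enumerate}[\rm(a)]
\item If $|\eta|\geq1/K$, then $\PP^t_{z,z'}(\ell_s+\eta\cdot\xi_s\geq-K\Psi_s\text{ for all }s)\le Cab/t$.
\item If $t\geq t_0$, and if $|\eta|\geq1/K$ or $a\geq t/K$, then
\[
\PP^t_{z,z'}(\ell_s+\eta\cdot\xi_s\geq K\Psi_s-C\text{ for all }s)\geq c\min(1,a/t).
\]
\end{enumerate}
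\end{lem}
We postpone the proof to the appendix.

\subsection{The function $V$ along an ancestral line}
Fix $(x,t)$ with $t\geq3$ and $V:=V(x,t)\le1$. Set
\[
b=\log(e/V),\qquad\pi(y)=\frac{\mu_yg_t(y-x)}{tV},
\]
so that $\pi$ is a probability measure on $\zz^d$. We call $y$ \emph{near} if $m_y>0$ and $|y-x|\le K_1t$. To such a point we attach
\[
v=\frac{y-x}t,\qquad\lambda=\nabla L(v),\qquad a=1+\log_+\frac1{\mu_y},
\]
and we define $\ell_s$ by (\ref{notation}). If $a'=1+\log_+(1/m_y)$, then $\mu_y=m_ya'$ and $a=a'-\log a'$. Thus
\begin{equation}\label{ma}
\mu_y/2\le m_ya\le\mu_y.
\end{equation}
The next lemma says that $-\log V$ is almost affine along the segment from $(x,t)$ to $(y,0)$, for most $y$.

\begin{lem}\label{lem:track}
There is a function $R=R(y)\geq2$ on the near points, with $\pi(R>\varrho)\le C/\varrho$ for all $\varrho>0$, such that
\begin{equation}\label{ends}
|tL(v)-(b-a)|\le C\log(Rt).
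\end{equation}
Moreover, let $0\le s\le t-1$, $\xi\in\rr^d$, $\zeta=x+sv+\xi$ and $\mathcal E=\log(R\bs)+|\xi|^2/\bs$. Then
\begin{align}
V(\zeta,t-s)&\geq\exp(-\ell_s+\lambda\cdot\xi-C\mathcal E),\label{tracklow}\\
V(\zeta,t-s)&\le\exp(-\ell_s+\lambda\cdot\xi+C\mathcal E)+Ce^{-r(t-s)}\quad\text{if }V\geq e^{-kt}.\label{trackup}
\end{align}
\end{lem}
\begin{proof}
\textbf{First step: choice of $R$.} Let $R(y)$ be the least number $R\geq2$ such that, for all integers $j\geq1$,
\begin{equation}\label{defR}
\pi(B(y,t/j))\geq\frac1{Rj^{d+2}}\qquad\text{and}\qquad\pi(B(y,j))\le Rj^{d+2}\pi(y).
\end{equation}
Fix $j$ and $\varrho\geq2$, and cover $B(x,K_1t)$ by $Cj^d$ cubes of diameter $t/j$. If the first inequality fails at $y$ with $R=\varrho$, then $y$ lies in a cube of mass less than $\varrho^{-1}j^{-d-2}$. Such points have total mass at most $C/(\varrho j^2)$. The points where the second inequality fails have mass at most $\sum_y\pi(B(y,j))/(\varrho j^{d+2})\le C/(\varrho j^2)$. Summing over $j$ gives the tail bound for $R$.

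The choice $j=\lceil t\rceil+1$ shows that $R^{-1}(t+2)^{-d-2}\le\pi(y)\le1$. Since $\log\mu_y=-a+O(1)$, the definition of $\pi(y)$ now gives (\ref{ends}).

Write $u=t-s$. We have $(\bs/t)\log(Rt)\le C\log(R\bs)$, so (\ref{ends}) implies
\begin{equation}\label{affine}
-\ell_s=O(\log(R\bs))+
\begin{cases}
\log V+sL(v)&\text{if }s\le t/2,\\
\log\mu_y-uL(v)&\text{if }s\geq t/2.
\end{cases}
\end{equation}
Below we use the following consequences of convexity and (\ref{L}), valid for $p,q>0$:
\begin{gather}
pL(v+w/p)\le pL(v)+\nabla L(v)\cdot w+C|w|^2/p,\label{taylor}\\
(p+q)L\Big(\frac{w+w'}{p+q}\Big)\le pL(w/p)+qL(w'/q).\label{subadd}
\end{gather}

\textbf{Second step: the lower bound.} If $s\geq t/2$, keep only the term with index $y$ in $V(\zeta,u)$. Since $y-\zeta=uv-\xi$, the estimate (\ref{tracklow}) follows from (\ref{taylor}) and (\ref{affine}).

If $s\le t/2$, keep the terms with $y'\in B(y,t/j)$, where $j=\lceil\bs\rceil$. For these, $v'=(y'-x)/t$ satisfies $|v'-v|\le1/\bs$, and $y'-\zeta=uv'+s(v'-v)-\xi$. Applying (\ref{taylor}) at $v'$, we find
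\[
uL\Big(\frac{y'-\zeta}u\Big)\le tL(v')-sL(v)-\lambda\cdot\xi+C\Big(1+\frac{|\xi|^2}{\bs}\Big).
\]
Therefore $V(\zeta,u)\geq V\pi(B(y,t/j))\exp(sL(v)+\lambda\cdot\xi-C\mathcal E)$. We conclude by (\ref{defR}) and (\ref{affine}).

\textbf{Third step: the upper bound.} Suppose $s\le t/2$. Applying (\ref{subadd}) to every term gives
\[
V(\zeta,u)\le CV(x,t+1)\exp\Big((s+1)L\Big(\frac{\zeta-x}{s+1}\Big)\Big).
\]
We have $g_{t+1}\le Cg_t$ on $B(0,K_1t)$, so (\ref{tail}) and $V\geq e^{-kt}$ give $V(x,t+1)\le CV$. Now (\ref{trackup}) follows from (\ref{taylor}) and (\ref{affine}).

Suppose $s\geq t/2$. By (\ref{tail}), the terms with $|y'-\zeta|>K_1u$ contribute at most $Ce^{-ru}$ to $V(\zeta,u)$. The other $y'$ lie in $B(y,j)$ with $j=\lceil2K_1u+|\xi|\rceil$. By (\ref{subadd}) and (\ref{defR}), they contribute at most
\[
e^{sL(v+\xi/s)}\sum_{y'\in B(y,j)}\mu_{y'}e^{-tL((y'-x)/t)}\le Rj^{d+2}\mu_y\,e^{sL(v+\xi/s)-tL(v)}.
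\]
Since $\log j\le C\mathcal E$, we conclude again by (\ref{taylor}) and (\ref{affine}).
\end{proof}

If $|\lambda|<\lambda^*/2$, then $L(v)\le-c$. Thus (\ref{ends}), together with $a,b\geq1$, gives the alternative
\begin{equation}\label{alt}
|\lambda|\geq\lambda^*/2\qquad\text{or}\qquad a\log R\geq ct.
\end{equation}

\subsection{Proof of Proposition \ref{prop:ahead}}
For an event $\mathcal F$ that depends on the path up to time $t$, we have
\begin{equation}\label{decomp}
\EE_z[e^{rt}n_0(Z_t);\mathcal F]=\int G_t(z,z')\,n_0(z')\,\PP^t_{z,z'}(\mathcal F)\,dz'.
\end{equation}
Let $y$ be near and $x'\in y+[0,1)^d$. Then $G_t(z,z')\asymp g_t(y-x)$ by Lemma \ref{lem:kernel}(c). Also, $\xi_s$ differs from $X_s-x-sv$ by at most $\sqrt d$, so Lemma \ref{lem:track} holds with $\zeta=X_s$ and $\xi=\xi_s$ after enlarging $C$. We always apply Lemma \ref{lem:ballot} with $\eta=-\lambda$.

\textbf{First step: many paths avoid the occupied region.} For $K_0\geq1$, let
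\[
\mathcal G=\{V(X_s,t-s)\le K_0\bs^{-4}\text{ for }0\le s\le t-1\}.
\]
We claim that $K_0$ and $t_0$ can be fixed so that
\begin{equation}\label{good}
\EE_z[e^{rt}n_0(Z_t);\mathcal G]\geq cV\quad\text{whenever }t\geq t_0\text{ and }e^{-kt}\le V\le1.
\end{equation}
The points that are not near contribute at most $Ce^{-3kt}$ to $V$. So do the near points with $a>(3k+r)t+1$, because $\mu_y=e^{1-a}$ there and $\sum_yg_t(y-x)\le Ce^{rt}$. Hence, for $R_0$ and $t_0$ large, the set $S$ of near points with $a\le(3k+r)t+1$ and $R\le R_0$ satisfies $\pi(S)\geq1/2$.

Let $y\in S$. By (\ref{alt}), Lemma \ref{lem:ballot}(b) applies for a fixed large $K$. On the event in that lemma, (\ref{trackup}) gives
\[
V(X_s,t-s)\le C\bs^{\,C}e^{-\bs^{1/4}}+Ce^{-r(t-s)}\le K_0\bs^{-4}
\]
if $K_0$ is large. Thus $\PP^t_{z,z'}(\mathcal G)\geq ca/t$. By (\ref{decomp}) and (\ref{ma}), the left-hand side of (\ref{good}) is at least $c\sum_{y\in S}m_yg_t(y-x)a/t\geq c\pi(S)V$, as claimed.

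\textbf{Second step: not too many paths do.} For $t\geq t_0$, define
\[
w(z,t)=\EE_z[e^{rt}n_0(Z_t);\mathcal F],\qquad\mathcal F=\{V(X_s,t-s)\le K_0\text{ for }0\le s\le t-t_0\}.
\]
We claim that $w(z,t)\le C\mu(V)+Ce^{-3kt}$ if $V\le1$. Let $y$ be near. On $\mathcal F$, the estimate (\ref{tracklow}) gives
\[
\ell_s+C\log R-\lambda\cdot\xi_s\geq-K\Psi_s\quad\text{for }0\le s\le t-t_0,
\]
with a constant $K$. For $s\geq t-t_0$ the same inequality holds for every path once $K$ is large, since $|\lambda\cdot\xi_s|\le|\lambda|^2\bs+|\xi_s|^2/\bs$. Apply Lemma \ref{lem:ballot}(a) with $a+C\log R$ and $b+C\log R$ in place of $a$ and $b$. If $|\lambda|\geq\lambda^*/2$, we obtain
\[
\PP^t_{z,z'}(\mathcal F)\le C\frac{ab}t\log^2R.
\]
If $|\lambda|<\lambda^*/2$, this bound is trivial by (\ref{alt}). Now (\ref{decomp}), (\ref{tail}) and (\ref{ma}) yield
\[
w(z,t)\le CbV\sum_{y\text{ near}}\pi(y)\log^2R(y)+Ce^{-3kt}.
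\]
The sum is bounded by the tail estimate for $R$, and $bV=\mu(V)$. This proves the claim.

\textbf{Third step: the upper bound on $n$.} If $V\geq1$, it follows from Theorem \ref{thm:sup}. Suppose $V<1$. Let $\sigma$ be the first $s\in[0,t-t_0]$ at which $V(X_s,t-s)=1$, with $\sigma=\infty$ if there is none. By (\ref{FK}), Theorem \ref{thm:sup} and the strong Markov property,
\begin{align*}
n(z,t)&\le C\,\EE_z[e^{r\sigma};\sigma<\infty]+\EE_z[e^{rt}n_0(Z_t);\sigma=\infty],\\
w(z,t)&=\EE_z[e^{r\sigma}w(Z_\sigma,t-\sigma);\sigma<\infty]+\EE_z[e^{rt}n_0(Z_t);\sigma=\infty].
\end{align*}
Since $\mathcal G\subset\mathcal F$, (\ref{good}) gives $w(Z_\sigma,t-\sigma)\geq c$. Hence $n\le Cw$, and the second step applies.

\textbf{Fourth step: the lower bound on $n$.} On $\mathcal G$, the upper bound just proved gives $\rho(X_s,t-s)\le C\bs^{-2}$ for $s\le t-t_0$. For the remaining $s$ we have $\rho\le C$. So $\int_0^t\rho(X_s,t-s)\,ds\le C$ on $\mathcal G$, and (\ref{FK}) and (\ref{good}) give $n(z,t)\geq cV$. \qed

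\section{Proofs of the main results}\label{sec:main}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\ep=1$, write $T=T(x)$, and take $k=r$ in Proposition \ref{prop:ahead}. By (\ref{mono}), $T$ is finite. By continuity, $V(x,T)=1$ if $T>1$.

\textbf{The case $t\geq T$.} If $T\geq t_0$, then $n(x,\cdot,T)\geq c$ by Proposition \ref{prop:ahead}. By Lemma \ref{lem:reg}, we may apply Proposition \ref{prop:behind} with $t_1=T$. If $T<t_0$, then $V(x,T)\geq1$ and (\ref{L}) imply that $m_y\geq c$ for some $y$ with $|y-x|\le C$. We then apply Proposition \ref{prop:behind} with $t_1=0$.

\textbf{The case $1\le t<T$.} By Theorem \ref{thm:sup} we may assume $T\geq2t_0$. If $t\geq T/2$, then $V(x,t)\le Ce^{-r(T-t)/2}$ by (\ref{mono}), and Proposition \ref{prop:ahead} gives $n\le Ce^{-r(T-t)/4}$.

If $t\le T/2$, we use $n\le\int G_t(z,z')n_0(z')\,dz'$. For $K$ large, the cubes with $|y-x|>KT$ contribute at most $Ce^{-rT}$, by Lemma \ref{lem:kernel}(a). On each of the other cubes, apply Lemma \ref{lem:kernel}(b) with $\lambda=\nabla L((y-x)/T)$. Since $H\geq r$, it gives $G_t\le Ce^{-r(T-t)}T^{d/2}g_T(y-x)$. As $m_y\le\mu_y$ and $V(x,T)=1$, we obtain
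\[
n\le CT^{1+d/2}e^{-r(T-t)}+Ce^{-rT}\le Ce^{-rT/4}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Part (I) of Theorem \ref{thm:limit}]
We claim that, whenever $(x_\ep,t_\ep)\to(x,t)$ with $t>0$,
\begin{equation}\label{laplace}
\ep\log V^\ep(x_\ep,t_\ep)\to-tL(D(x)/t).
\end{equation}
The numbers $m^\ep_y$ are bounded, and they vanish unless $|y-x|\geq D(x)-\sqrt d\,\ep$. Since $L$ increases with $|v|$ and grows quadratically, this gives the upper bound. For each $\delta>0$, the ball $B(x,D(x)+\delta)$ has positive mass and meets $O(\ep^{-d})$ cubes. One of them has $m_y^\ep\geq c_\delta>0$, which gives the lower bound.

The limit in (\ref{laplace}) has the sign of $c^*t-D(x)$. With (\ref{mono}), this shows that $T^\ep(x_\ep)\to D(x)/c^*$. The limit of $n^\ep$ in $\{D<c^*t\}$ now follows from Theorem \ref{thm:main}. The limit of $\ep\log n^\ep$ in $\{D>c^*t\}$ follows from (\ref{laplace}) and Proposition \ref{prop:ahead}, with $k>L(D(x)/t)$.
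\end{proof}

\begin{proof}[Proof of Part (II) of Theorem \ref{thm:limit}]
Let $v_0=D(x)/t$, and fix $\delta\in(0,1)$ and $k>\max(r,L(v_0))$. We pass to the variables of $(E)$, so that $(x,t)$ now stands for $(x_\ep/\ep,t_\ep/\ep)$. We use the notation of Section \ref{sec:ahead}, writing $v_y$ and $\lambda_y$ to show the dependence on $y$. Constants may depend on $\delta$, except in $O(\delta)$.

By (\ref{mono}) and the hypothesis, $b\to\infty$. By (\ref{laplace}), $V\geq e^{-kt}$ for small $\ep$, and so $n(x,\cdot,t)\geq cV$. The proof of (\ref{laplace}) also shows that
\begin{equation}\label{conc}
\pi\big(\big||v_y|-v_0\big|>\delta\big)\le e^{-ct}.
\end{equation}
We apply (\ref{FK}) over the time $s=\sqrt b$, noting that $s\le C\sqrt t$ and $V=e^{1-s^2}$.

\textbf{First step: a bound on $n$ near $(x,t)$.} Let $0\le u\le s$ and $|\zeta-x|\le t$. The inequality $L(w)\geq\lambda_y\cdot w-H(\lambda_y)$ and (\ref{tail}) give
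\[
V(\zeta,t-u)\le CV\,\Gamma(\zeta,u)+Ce^{-2kt},\qquad\Gamma(\zeta,u)=\sum_{y\text{ near}}\pi(y)e^{\lambda_y\cdot(\zeta-x)-uH(\lambda_y)}.
\]
For every $V'>0$ we have $\mu(V')\le3bV'+CV^2$, as one sees by comparing $V'$ with $V^3$. Hence Proposition \ref{prop:ahead} yields
\begin{equation}\label{local}
n(\zeta,\cdot,t-u)\le CbV\,\Gamma(\zeta,u)+Ce^{Cs}V^2.
\end{equation}

\textbf{Second step: the ancestors have speed close to $v_0$.} Let $\Sigma$ be the shell $\{\zeta:||\zeta-x|-v_0s|\le2\delta s\}$. Let $\mathcal B$ be the event that $X_s\notin\Sigma$ or $\sup_{u\le s}|X_u-x|>(v_0+2\delta)s$. If $||v_y|-v_0|\le\delta$, then $\PP^{\lambda_y}_z(\mathcal B)\le Ce^{-cs}$ by (\ref{mart}). Also $\PP_z(|X_s-x|>t)\le Ce^{-ct^2/s}$. By (\ref{local}), (\ref{conc}) and the definition of $\PP^\lambda_z$,
\begin{align*}
\EE_z[e^{rs}n(Z_s,t-s);\mathcal B]&\le CbV\sum_{y\text{ near}}\pi(y)\PP_z^{\lambda_y}(\mathcal B)+Ce^{Cs}V^2+Ce^{rs-ct^2/s}\\
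&\le CbV(e^{-cs}+e^{-ct})+o(V)=o(V).
\end{align*}
Outside $\mathcal B$, (\ref{local}) gives $\int_0^s\rho(X_u,t-u)\,du\le Ce^{Cs}V\to0$. Since $n(z,t)\geq cV$, we conclude from (\ref{FK}) that
\[
n(z,t)=(1+o(1))\int_{\Sigma\times\Theta}G_s(z,z')\,n(z',t-s)\,dz',
\]
uniformly in $\theta$.

\textbf{Third step.} Let $\lambda=L'(v_0)$. For $x'\in\Sigma$, Lemma \ref{lem:kernel}(c) shows that $G_s(z,z')/Q_\lambda(\theta)$ is independent of $\theta$ up to a factor $1+O(\delta)+o(1)$. The same is therefore true of $n(x,\theta,t)/Q_\lambda(\theta)$. Since $\int_\Theta Q_\lambda=1$ and $\delta$ is arbitrary, the proof is complete.
\end{proof}

\subsection{Proof of the corollary}
Counting cubes in spherical shells gives $I^\ep\le C\ep^{1-d}$. Define $t^\ep$ by (\ref{delay}) with the term $O(\ep)$ omitted, so that $c^*t^\ep=D+O(\ep|\log\ep|)$. Because $I^\ep\geq\ep^p$, at least half of $I^\ep$ comes from points with $|y-x|\le D+C\ep|\log\ep|$. We have
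\[
0\le tL(w/t)-\lambda^*(|w|-c^*t)\le C(|w|-c^*t)^2/t.
\]
Use the left inequality for all terms of $V^\ep(x,t^\ep)$, and the right inequality for the points just mentioned. This gives
\[
V^\ep(x,t^\ep)\asymp\ep^{1+d/2}I^\ep e^{\lambda^*(c^*t^\ep-D)/\ep}=1.
\]
By (\ref{mono}), $T^\ep(x)=t^\ep+O(\ep)$.

In the first example, $J$ lies in a half-space at distance $D$ from $x$. Therefore $J\cap B(x,D+j\ep)$ meets at most $Cj(j/\ep)^{(d-1)/2}$ cubes. Its points are within $j\ep$ of $\partial J$, so $\mu(m_y^\ep)\le Cj^\beta\mu(\ep^\beta)$ on those cubes. Conversely, for a fixed large $j$, the interior ball condition provides $c\ep^{-(d-1)/2}$ such cubes on which $m^\ep_y\geq c\ep^\beta$. Thus $I^\ep\asymp\ep^{-(d-1)/2}\mu(\ep^\beta)$. In the second example, $I^\ep\asymp\ep^{1-d}$. Substituting these values in (\ref{delay}) finishes the proof. \qed

\appendix
\section{Proof of Lemma \ref{lem:ballot}}
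We first treat paths with a free endpoint. Let $K\geq1$, $|\lambda|\le K$, $1/K\le|\eta|\le K$, $h\geq1$ and $0\le\delta\le1$. Under $\PP=\PP^\lambda_z$, define
\[
N^\pm_s=h+\delta s+\eta\cdot M_s\pm K\Big((1+s)^{1/4}+\frac{|M_s|^2}{1+s}\Big),\qquad\sigma^\pm=\inf\{s:N_s^\pm\le0\}.
\]

\begin{lem}\label{lem:one}
\begin{enumerate}[\rm(a)]
\item For all $s>0$, $\PP(\sigma^+>s)\le Ch(\delta+s^{-1/2})$.
\item There is a constant $h_0$ such that, if $h\geq h_0$ and $\delta\geq s^{-1/2}$, then
\[
\PP(\sigma^->s,\ |M_s|\le C\sqrt s)\geq c\min(1,h\delta).
\]
\end{enumerate}
\end{lem}
\begin{proof}
(a) Put $p(s)=\PP(\sigma^+>s)$ and $I(s)=h+\int_0^s(\delta+(1+u)^{-3/4})p(u)\,du$. By It\^o's formula and (\ref{mart}), the drift of $N^+$ is at most $\delta+C(1+s)^{-3/4}$. Optional stopping gives $\EE[N_s^+;\sigma^+>s]\le CI(s)$.

Let $s\geq1$. Outside an event of probability $Ce^{-cs^{1/4}}$, we have $|M_u|^2\le s^{5/4}$ for all $u\le2s$. In that case, $\sigma^+>2s$ forces
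\[
\eta\cdot(M_u-M_s)\geq-N_s^+-\delta s-Cs^{1/4}\quad\text{for }s\le u\le2s.
\]
Given the past at time $s$, the left-hand side is a time-changed Brownian motion. By (\ref{mart}) and Lemma \ref{lem:clock}, its clock at $u=2s$ exceeds $cs$ except with probability $Ce^{-cs}$. The reflection principle and the monotonicity of $p$ now give
\[
p(2s)\le Cs^{-1/2}\big(I(s)+(\delta s+s^{1/4})p(s)+1\big)\le Cs^{-1/2}I(s).
\]
Thus $p(s)\le Cs^{-1/2}I(s)$ for all $s>0$, and Gronwall's inequality yields $I(s)\le Che^{C\delta\sqrt s}$. This proves (a) for $s\le\delta^{-2}$. For larger $s$, use $p(s)\le p(\delta^{-2})$.

(b) We require $h_0\geq2K$. Put $q_s=|M_s|^2/(1+s)^2$. The drift of $N^-$ is at least $\delta-C(1+s)^{-3/4}+Kq_s$, and its quadratic variation grows at rate at most $C(1+q_s)$. Let $\gamma=c_1\delta$ and $f(N)=1-e^{-\gamma N}$. For all small $c_1$ and $s<\sigma^-$, the drift of $f(N^-_s)$ is at least
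\[
\gamma e^{-\gamma N^-_s}\big(\delta/2-C(1+s)^{-3/4}\big)\geq-C\gamma(1+s)^{-3/4}\mathbf 1_{\{s\le C\delta^{-4/3}\}},
\]
with $C$ independent of $c_1$. Since $\sigma^-\le\sigma^+$, part (a) gives $\PP(\sigma^->s)\le Chs^{-1/2}$ for $s\le C\delta^{-4/3}$. Therefore
\[
\PP(\sigma^->s)\geq\EE f(N^-_{s\wedge\sigma^-})\geq f(h-K)-C\gamma\int_0^\infty\frac{\min(1,hu^{-1/2})}{(1+u)^{3/4}}\,du\geq f(h-K)-C\gamma\sqrt h.
\]
For $h_0$ large and $h_0\le h\le1/\gamma$, this is at least $\gamma h/8$. We fix $c_1\le1/h_0$. As the probability increases with $h$, we obtain $\PP(\sigma^->s)\geq c\min(1,h\delta)$ for all $h\geq h_0$.

Finally, (a) and $\delta\geq s^{-1/2}$ give
\[
\EE|M_{s\wedge\sigma^-}|^2\le C\int_0^s\PP(\sigma^->u)\,du\le Cs\min(1,h\delta).
\]
By Chebyshev's inequality, imposing $|M_s|\le C\sqrt s$ with $C$ large removes at most half of our lower bound.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ballot}]
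Let $v=(x'-x)/t$, $\lambda=\nabla L(v)$ and $\tau=t/3$. Since $G_t$ is symmetric, the time reversal of a bridge is a bridge. Under $\PP^t_{z,z'}$, consider the first third $(Z_s)_{s\le\tau}$ and the reversed last third $(Z_{t-s})_{s\le\tau}$. For bounded $\lambda_1,\lambda_2$, their joint law has a density with respect to $\PP_z^{\lambda_1}\otimes\PP_{z'}^{-\lambda_2}$ that is comparable to
\begin{equation}\label{dens}
\frac{G_\tau(Z_\tau,Z_{2\tau})}{G_t(z,z')}\exp\big(\tau H(\lambda_1)-\lambda_1\cdot(X_\tau-x)+\tau H(\lambda_2)-\lambda_2\cdot(x'-X_{2\tau})\big).
\end{equation}
Given these two pieces, the middle third is again a bridge.

If $\lambda_1=\lambda_2=\lambda$, then (\ref{dens}) is bounded above, by Lemma \ref{lem:kernel}(b) and (c). In the same way, each half of the bridge has a bounded density with respect to $\PP_z^\lambda$ or $\PP^{-\lambda}_{z'}$. Applying (\ref{mart}) on dyadic time scales, we deduce that
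\begin{equation}\label{tight}
\PP^t_{z,z'}\big(|\xi_s|\le C\min(\bs^{2/3},\sqrt t)\text{ for all }s\big)\geq1/2.
\end{equation}

\textbf{Proof of (a).} By symmetry we may assume $b\le a$, and we may assume $ab<t$. Take $\lambda_1=\lambda_2=\lambda$, so that $\xi=M+O(1)$ on both outer thirds. We apply Lemma \ref{lem:one}(a) with a larger $K$. On the first third we take $h=b+C$ and $\delta=a/t$. On the last third, where $\ell_s\le a$, we take $h=a+C$ and $\delta=0$. The probability is then at most
\[
Cb\Big(\frac at+\frac1{\sqrt t}\Big)\min\Big(1,\frac a{\sqrt t}\Big)\le\frac{Cab}t.
\]

\textbf{Proof of (b).} If $a\geq t/K$, then $\ell_s\geq(\bs-1)/K$ and the claim follows from (\ref{tight}). So assume $a\le t$ and $|\eta|\geq1/K$. Let $\Lambda\geq4$ be a constant to be chosen, let $\delta_0=\Lambda t^{-1/2}$, and suppose that $t$ is large in terms of $\Lambda$. Choose the tilts by
\[
\nabla H(\lambda_1)=v+\delta_0\eta/|\eta|^2,\qquad\nabla H(\lambda_2)=v-\delta_0\eta/|\eta|^2.
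\]
On either outer third, at time $s$ from the corresponding end, we then have $\xi=M_s+s\delta_0\eta/|\eta|^2+O(1)$.

Apply Lemma \ref{lem:one}(b) with a larger $K$. On the first third, where $\ell_s\geq as/t$, take $h=h_0$ and $\delta=(\delta_0+a/t)/2$. On the last third, where $\ell_s\geq a/2$, take $h=h_0+a/2$ and $\delta=\delta_0/2$. Under the product law, both events of the lemma occur with probability at least
\[
c\Big(\frac at+\frac1{\sqrt t}\Big)\min\Big(1,\frac a{\sqrt t}\Big)\geq\frac{ca}t.
\]
When they occur, $\ell_s+\eta\cdot\xi_s\geq K\Psi_s-C_\Lambda$ on both outer thirds, and
\begin{equation}\label{height}
\ell_s+\eta\cdot\xi_s\geq\Lambda\sqrt t/6-C_\Lambda,\qquad|\xi_s|\le C_\Lambda\sqrt t\qquad\text{for }s=\tau\text{ and }s=2\tau.
\end{equation}
In this situation (\ref{dens}) is at least $c_\Lambda>0$. Indeed, use $H(\lambda_i)-\lambda_i\cdot v\geq-L(v)$ and $|\lambda_i-\lambda|\le C_\Lambda t^{-1/2}$ in the exponential, and Lemma \ref{lem:kernel}(c) with (\ref{taylor}) for the two kernels. The terms $\lambda\cdot\xi_\tau$ and $\lambda\cdot\xi_{2\tau}$ cancel, and the remaining errors are bounded.

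The middle bridge has speed at most $K+1$ for large $t$. By (\ref{tight}), with conditional probability at least $1/2$ it stays within $C\sqrt t$ of its chord, where $C$ does not depend on $\Lambda$. We fix $\Lambda\geq6(KC+2)$. By (\ref{height}), for large $t$ we then have
\[
\ell_s+\eta\cdot\xi_s\geq\sqrt t\geq K\Psi_s\quad\text{for }\tau\le s\le2\tau.
\]
This completes the proof.
\end{proof}

\end{document}
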